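\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\title{Resolution of singularities of pseudomeromorphic currents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32A27, 32C30, 32S45, 46E35}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{preex}[thm]{Example}
\newenvironment{ex}{\begin{preex}}{\qed\end{preex}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ff}{\varphi}
\newcommand{\PM}{\mathcal{PM}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Nk}{\mathcal{N}}
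\newcommand{\Ok}{\mathcal{O}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\w}{\wedge}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pmm}{pseudomeromorphic }
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ext}{Ext}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $X$ be a reduced analytic space of pure dimension. We show that, after
local modifications of $X$, any \pmm current is smooth outside a normal
crossings divisor, with singularities given by poles, rational powers and
logarithms. This leads to a normal form that characterizes \pmm currents.
For smooth $X$ we deduce that the Sobolev regularity of such a current with
compact support is described by an open rational polygon. For smooth $X$ we
also show that the \pmm currents with support in an arbitrary closed set form
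a stalkwise injective $\Ok_X$-module.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a reduced analytic space of pure dimension $n$, and let $f$ be a
holomorphic function on $X$ with nowhere dense zero set. The principal value
current $[1/f]$ of Herrera and Lieberman, \cite{HeLi}, is understood through
Hironaka's theorem: on a modification of $X$ it is locally a tensor product of
one-variable currents $[1/s^m]$. The sheaf $\PM_X$ of \emph{\pmm currents},
introduced in \cite{AW2} and enlarged in \cite{AS}, is generated by direct
images of test forms times such tensor products, where residue factors
$\dbar[1/s^m]$ are also allowed. The mappings involved need be neither proper
nor generically finite, so the definition says little about what the currents
look like on $X$.

Andersson and Wulcan, \cite{AW}, obtained two general results when $X$ is smooth.
The first one, \cite[Theorem~3.14]{AW}, says that a \pmm current with compact
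support is smooth outside a \emph{cqa} (compact quasianalytic set) of dimension
$\le n-1$. Here a cqa of dimension $\le d$ is the image of a compact set under a
holomorphic mapping of rank $\le d$. The second one, \cite[Theorem~5.1]{AW},
says that $\PM_X$ is stalkwise injective.

\smallskip
The first of these theorems locates the singularities but does not describe
them. The aim of this paper is to determine them. Our main result,
Theorem~\ref{main}, states that any compact set is covered by finitely many
local modifications on which the current is smooth outside a normal crossings
divisor and is built from smooth forms and the one-variable forms
\begin{equation}\label{model}
s^m,\qquad s^m|s|^{2r}(\log|s|^2)^k,\qquad
s^m|s|^{2r}(\log|s|^2)^k\,\frac{d\bar s}{\bar s},
\end{equation}
where $m\in\Z$, $k\in\N=\{0,1,\ldots\}$, and $r$ is a positive rational number.
Theorem~\ref{normal} shows that this description is exact, and it takes care of
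the residues as well: a current is \pmm if and only if it is a locally finite sum of
direct images, \emph{under local modifications}, of test forms times tensor
products of factors \eqref{model} and $\dbar[1/s^m]$. No modification is needed outside a cqa
of codimension $2$, see Corollary~\ref{codim2}. One might hope that a single
proper modification would always suffice, but this is false already in $\C^3$,
see Example~\ref{osgood}.

As an application we prove in Theorem~\ref{sobolev} that a nonsmooth \pmm
current with compact support on a manifold belongs to the Sobolev space $H^{s,p}$ precisely
when $(1/p,s)$ satisfies finitely many strict linear inequalities with rational
coefficients. Finally, Theorem~\ref{inj} strengthens the second result of
\cite{AW}: stalkwise injectivity persists if the supports are confined to any
closed set. The analogous statement for general currents is false.

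\smallskip
Rational powers and logarithms appear in Barlet's expansion of fiber integrals
over a one-dimensional base, \cite{Ba}, see also \cite{BaMa}. For bases of
higher dimension see Loeser, \cite{Lo}, and, for mappings in suitable toroidal
form, Takayama, \cite{Ta}, and Kato, Nakayama and Usui, \cite{KNU}. The real
counterpart is Melrose's push-forward theorem, \cite{Me}. Integrals of
subanalytic functions are studied in \cite{CM}, and $L^p$-properties of direct
images of smooth measures in \cite{GHS}. Here we have to deal with arbitrary
nonproper mappings and $C^\infty$ coefficients at the same time. Cutkosky's local
monomialization theorem, \cite{Cu}, does not apply directly, since a cutoff
function on one local blow-up of the source is not smooth on the others.
Instead we factor the mapping into families of curves, an idea borrowed from
de~Jong, \cite{dJ}, and use the local flattening theorem, \cite{HLT}, together
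with Jung's method.

\smallskip
Section~\ref{pmsec} contains preliminaries, and the main results are stated in
Section~\ref{singsec}. Fiber integrals are studied in Sections~\ref{curvesec}
and~\ref{imagesec}, and the proofs are completed in Section~\ref{proofsec}. The
last two sections deal with Sobolev regularity and injectivity, respectively.

\section{Pseudomeromorphic currents}\label{pmsec}

Let $\chi$ be a smooth function on $\R$ that is $0$ near $0$ and $1$ near
$\infty$. For a holomorphic tuple $h$ we write
$\chi_\epsilon(h)=\chi(|h|^2/\epsilon)$ and $Z(h)=\{h=0\}$. Smooth cutoff
functions are denoted by $\rho$.

\subsection{Definition and basic properties}\label{basic}
The facts in this subsection can be found in \cite[Sections~2 and~3]{AW3} and
\cite{AW}. An \emph{elementary current} in $\U\subset\C^N$ is a current
\begin{equation}\label{elem}
\tau=\alpha\w\Big[\frac1{t_1^{m_1}}\Big]\cdots\Big[\frac1{t_k^{m_k}}\Big]
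\dbar\Big[\frac1{t_{k+1}^{m_{k+1}}}\Big]\w\cdots\w\dbar\Big[\frac1{t_l^{m_l}}\Big],
\end{equation}
where $\alpha$ is a test form. On a manifold, the \pmm currents are the locally
finite sums of currents $\ff_*\tau$ with $\ff$ holomorphic and $\tau$
elementary. On a singular space they are the direct images of the \pmm currents
on a smooth modification.

The class is closed under $\partial$, $\dbar$, tensor products, and
multiplication by smooth forms. It is closed under direct images of compactly
supported currents if the target is smooth, or if the mapping is composed of
modifications and open inclusions. In $\C^n$ it is closed under contraction
with $\partial/\partial z_i$ and under coefficientwise differentiation with
respect to $z_i$.

If $\mu$ is \pmm and $V=Z(h)$, then the limits
\begin{equation}\label{limits}
\1_{X\setminus V}\mu=\lim_{\epsilon\to0}\chi_\epsilon(h)\mu,\qquad
[1/h]\mu=\lim_{\epsilon\to0}\chi_\epsilon(h)\mu/h
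\end{equation}
exist, are independent of $\chi$, and are pseudomeromorphic; in the second one
$h$ is a single function. The current $\1_V\mu=\mu-\1_{X\setminus V}\mu$ has
support on $V$, and
\begin{equation}\label{rules}
\1_V\1_{V'}=\1_{V\cap V'},\quad
\1_V\ff_*\mu=\ff_*\1_{\ff^{-1}V}\mu,\quad
\1_{V\times V'}(\mu\otimes\mu')=\1_V\mu\otimes\1_{V'}\mu'.
\end{equation}
The subsheaf $\W_X$ consists of all $\mu$ such that $\1_V\mu=0$ for each local
subvariety $V$ of positive codimension. By \cite[Corollary~3.15]{AW}, \emph{a
current in $\W_X$ is zero if it vanishes wherever it is smooth}. If $\mu$ is
\pmm with compact support in $\C^n$ and $\K$ is convolution with the
Bochner--Martinelli kernel, then by \cite[Section~5.2]{AW}
\begin{equation}\label{koppel}
\mu=\dbar\K\mu+\K\dbar\mu,\qquad \K\mu,\ \K\dbar\mu\in\W(\C^n).
\end{equation}

\subsection{Model forms}
Let $\ell(s)=\log|s|^2$. We call the forms \eqref{model} on $\C\setminus\{0\}$
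\emph{model forms} of the first, second and third kind. Those of the first two
kinds are the \emph{model functions}. A product of model forms is a model form
or zero. Notice that $\bar s$ and $d\bar s$ are model forms.

\begin{lma}\label{onevar}
If $\theta$ is a model form, then $[\theta]=\lim_{\epsilon\to0}\chi_\epsilon(s)\theta$
exists, is pseudomeromorphic, and $\1_{\{0\}}[\theta]=0$. If $\theta$ is of the
second kind, then $\dbar[\theta]=[\dbar\theta]$.
\end{lma}

\begin{proof}
We first show by induction on $k$ that $|s|^2\ell(s)^k$ is pseudomeromorphic.
For $k=0$ it is smooth. Let $\rho(v)=\tilde\rho(\ell(v))$ be a radial cutoff
function that is $1$ near $0$. The direct image of
$\rho(u)|u|^2\ell(u)^k\otimes\rho(v)\,i\,dv\w d\bar v$ under $s=uv$ is the function
$2\pi|s|^2G(\ell(s))$, where
\[
G(x)=\int_\R\tilde\rho(y)\tilde\rho(x-y)y^k\,dy.
\]
For $x\ll0$ we have $G'(x)=\int\tilde\rho'(y)(x-y)^k\,dy$, so there $G$ is a
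polynomial of degree exactly $k+1$. This gives the induction step.

If $a,N\ge1$ are integers, the direct image of $|u|^{2a}\ell(u)^k$ under $s=u^N$
is $N^{1-k}|s|^{2a/N}\ell(s)^k$. Thus all $|s|^{2r}\ell^k$ are pseudomeromorphic.
Since
\[
\dbar(|s|^{2r}\ell^k)=(r\ell^k+k\ell^{k-1})|s|^{2r}d\bar s/\bar s
\]
as locally integrable forms, so are all $|s|^{2r}\ell^kd\bar s/\bar s$. The first
statement now follows from \eqref{limits}. Finally,
$\dbar\chi_\epsilon(s)\w\theta=(\hat\chi_\epsilon(s)-\chi_\epsilon(s))\theta\,d\bar s/\bar s$,
where $\hat\chi(x)=\chi(x)+x\chi'(x)$. If $\theta$ is of the second kind this
tends to $0$, because $[\theta\,d\bar s/\bar s]$ is independent of $\chi$.
\end{proof}

\section{Singularities of \pmm currents}\label{singsec}

\begin{df}
Let $D$ be a normal crossings divisor in a manifold $M$. A smooth form $\omega$
on $M\setminus D$ is of \emph{Barlet type}, $\omega\in\B(M,D)$, if locally on $M$
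it is a finite sum of products $\alpha\w h_1^*\theta_1\w\cdots\w h_l^*\theta_l$,
where $\alpha$ is smooth across $D$, the $\theta_i$ are model forms, and the $h_i$ are
holomorphic functions with $Z(h_i)\subset D$.
\end{df}

If $D=\{t_1\cdots t_d=0\}$ in local coordinates, then each $h_i$ is a unit times a
monomial. Expanding $\log|h_i|^2$ and $d\bar h_i/\bar h_i$ we find that $\omega$
is locally a finite sum of terms
\begin{equation}\label{term}
\alpha\w\theta_1(t_1)\w\cdots\w\theta_d(t_d).
\end{equation}
The algebra $\B(M,D)$ is closed under $\partial$ and under contraction with
meromorphic vector fields with poles on $D$. If $\psi\colon M'\to M$ is
holomorphic and $D'$ is a normal crossings divisor that contains $\psi^{-1}D$,
then $\psi^*\B(M,D)\subset\B(M',D')$.

We can therefore extend the notation to an arbitrary hypersurface $H\subset M$.
A smooth form $\omega$ on $M\setminus H$ is in $\B(M,H)$ if
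$\psi^*\omega\in\B(M',D')$ for each holomorphic mapping $\psi\colon M'\to M$ and
each normal crossings divisor $D'\supset\psi^{-1}H$. This is a local condition
on $M$, and it is preserved under pullbacks and when $H$ is enlarged.

\smallskip
A \emph{local modification} of $X$ is a mapping $\pi\colon Y\to X$, with $Y$
smooth, that is a finite composition of (proper) modifications and open
inclusions. It is an open embedding into $X_{\rm reg}$ outside a nowhere dense
analytic set $\sing(\pi)\subset Y$. A finite family $(\pi_j,K_j)$ of local
modifications $\pi_j\colon X_j\to X$ and compact sets $K_j\subset X_j$
\emph{covers} the compact set $K\subset X$ if $\bigcup\pi_j(K_j)$ is a
neighborhood of $K$.

\begin{df}\label{resdef}
Let $\omega$ be a form on $X$, defined up to a set of measure zero. A
\emph{resolution} of $\omega$ over $K$ is a family $(\pi_j,K_j)$ that covers $K$,
together with normal crossings divisors $D_j\supset\sing(\pi_j)$, such that each
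$\pi_j^*\omega$ is equal almost everywhere to a form in $\B(X_j,D_j)$. We say that
$\omega$ is \emph{resolvable at $x$} if it has a resolution over $\{x\}$, and
\emph{resolvable} if this holds for all $x\in X$.
\end{df}

A resolvable form has a resolution over each compact set. In the definition it
is enough that $\pi_j^*\omega\in\B(X_j,H_j)$ for some hypersurfaces $H_j$, since by
Hironaka's theorem the remaining conditions hold after a modification of $X_j$.

Here is our main result.

\begin{thm}\label{main}
Let $\mu$ be a \pmm current on a reduced space $X$ of pure dimension, and let
$K\subset X$ be compact. There is a family $(\pi_j,K_j)$ that covers $K$, and
normal crossings divisors $D_j\supset\sing(\pi_j)$, such that $\mu$ is smooth in
each of the open sets $\pi_j(X_j\setminus D_j)$ and
\[
\pi_j^*\mu\in\B(X_j,D_j).
\]
\end{thm}

In particular, $\mu$ is smooth near $K$ outside the cqa $\bigcup\pi_j(K_j\cap D_j)$,
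so the theorem contains \cite[Theorem~3.14]{AW}. Let $\mu^\circ$ denote the smooth
form that $\mu$ defines outside its singular support.

\begin{thm}\label{normal}
Let $X$ be a reduced space of pure dimension $n$.

\smallskip\noindent
(i) The mapping $\mu\mapsto\mu^\circ$ is a bijection from $\W(X)$ onto the space of
resolvable forms on $X$.

\smallskip\noindent
(ii) A current $\mu$ on $X$ is \pmm if and only if it is a locally finite sum of
currents
\begin{equation}\label{nf}
\pi_*\big(\alpha\w\tau_1(t_1)\w\cdots\w\tau_n(t_n)\big),
\end{equation}
where $\pi\colon\U\to X$ is a local modification, $\U\subset\C^n$ is open, $\alpha$ is a
test form in $\U$, and each $\tau_i$ is either $[\theta]$ for a model form $\theta$
or a residue factor $\dbar[1/s^m]$. At most one residue factor is needed in each
term, and they can be avoided altogether if and only if $\mu\in\W(X)$.
\end{thm}

The proofs are given in Section~\ref{proofsec}. We first discuss to what extent
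the local modifications are necessary.

\begin{cor}\label{codim2}
Let $\mu$ be a \pmm current with compact support on a manifold $X$. There is a
cqa $V$ of dimension $\le n-2$ such that near each point of $X\setminus V$, in
suitable coordinates $z$, $\mu$ is a finite sum of currents $\alpha\w\tau_1(z_1)$
with $\alpha$ smooth and $\tau_1$ as in \eqref{nf}.
\end{cor}

\begin{proof}
Write $\mu$ as a finite sum of terms \eqref{nf}. Let $\pi\colon Y\to X$ be the
disjoint union of the local modifications, $K\subset Y$ the union of the supports
of the test forms, and $S$ the disjoint union of all coordinate hyperplanes in $Y$.

The restriction of $\pi$ to its critical hypersurface $C$ has rank $\le n-2$.
Otherwise it is an immersion at some regular point $y\in C$, and then $y$ is
isolated in its fiber. Near $y$, $\pi$ is thus a branched covering with one sheet,
hence biholomorphic, which contradicts that $y\in C$.

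Let $V$ be the union of the images in $X$ of the following compact sets:
$K\cap C$, the intersection of $K$ with the coordinate planes of codimension $2$,
and the part over $K\times K$ of the components of $S\times_XS$ of dimension
$\le n-2$. It is a cqa of dimension $\le n-2$, cf.\ \cite[Remark~3.5]{AW}. If
$x\notin V$, then $K\cap\pi^{-1}(x)$ is finite. Each of its points lies on at most
one coordinate hyperplane, $\pi$ is locally biholomorphic there, and the images of
these hyperplanes have one and the same germ $\{z_1=0\}$ at $x$. It remains to
notice that if $u$ is a unit, then
$\dbar[1/(uz_1)^m]=u^{-m}\dbar[1/z_1^m]$, and $[\theta](uz_1)$ is a sum of currents
$\alpha\w[\theta'](z_1)$ by \eqref{term} and Theorem~\ref{normal}~(i).
\end{proof}

\begin{ex}\label{osgood}
Let $\ff(z,w)=(e^{a_1z}w,e^{a_2z}w,e^{a_3z}w)$, where the $a_i$ are linearly
independent over $\Q$. By \cite[Example~3.7]{AW}, no neighborhood of $0\in\C^2$ is
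mapped into a germ of a hypersurface at $0\in\C^3$. Let $\nu=\ff_*(\rho\,dV)$,
where $\rho\ge0$ and $\rho(0)=1$. The support $S=\ff(\supp\rho)$ of this positive
measure has measure zero, so it is the singular support of $\nu$. By
\eqref{koppel} it is also the singular support of $\K\nu\in\W(\C^3)$. If
Theorem~\ref{main} held for $\nu$ or $\K\nu$ with one modification $\pi$ of a
neighborhood of $0$, then near $0$ the set $S$ would be contained in the proper
analytic subset $\pi(D)$. This is impossible.
\end{ex}

\section{Integration along curves}\label{curvesec}

A holomorphic mapping $\ff\colon Y\to X$, with $Y$ smooth, is \emph{dominant} if it
is a submersion into $X_{\rm reg}$ on a dense open set. If a form $\omega$ on $Y$
is integrable along almost every fiber, we let $\ff_*\omega$ denote its fiber
integral, which is defined almost everywhere. If $X$ is smooth and $\omega$ has
compact support and integrable coefficients, then by Fubini's theorem
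$\ff_*\omega$ is defined, has integrable coefficients, and represents the direct
image of the current $\omega$.

\subsection{Finite mappings}
Let $D=\{t_1\cdots t_d=0\}\subset\C^n$ and
\[
\kappa(u)=(u_1^N,\ldots,u_d^N,u_{d+1},\ldots,u_n).
\]

\begin{lma}\label{kummer}
If $\omega$ is smooth outside $D$ and $\kappa^*\omega$ is of Barlet type near $0$ with
respect to $\kappa^{-1}D$, then $\omega$ is of Barlet type near $0$ with respect to $D$.
\end{lma}

\begin{proof}
By Malgrange's preparation theorem, \cite{Ma}, each germ of a smooth function of
$u$ is a finite sum of terms $u^a\bar u^b\kappa^*g$, where $g$ is smooth and the
monomials only involve $u_1,\ldots,u_d$. Moreover
$du_j=N^{-1}u_j^{1-N}\kappa^*dt_j$ for $j\le d$. In view of \eqref{term},
$\kappa^*\omega$ is therefore a finite sum of terms
$\kappa^*\beta\w\theta_1(u_1)\w\cdots\w\theta_d(u_d)$ with $\beta$ smooth. Take the
average over the deck transformations of $\kappa$. A term survives only if the
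exponent $m$ in each $\theta_j$ is divisible by $N$, and then $\theta_j(u_j)$ is a
constant times a model form in $t_j=u_j^N$.
\end{proof}

Let $g\colon Z\to M$ be a branched covering with $e$ sheets of a manifold $M$ by a
reduced space $Z$, unbranched outside a hypersurface $H\subset M$. Let
$\psi\colon P\to M$ be a holomorphic mapping from a polydisc centered at $0$ with
$\psi^{-1}H\subset D$, and take $N=e!$. We recall the Abhyankar--Jung argument.
The subgroup $N\Z^d$ of the fundamental group $\Z^d$ of $P\setminus D$ acts trivially on the sheets, so
outside $\kappa^{-1}D$ there are holomorphic mappings $\sigma_i$ into $Z$ such that
\begin{equation}\label{jung}
g^{-1}\big(\psi(\kappa(u))\big)=\{\sigma_1(u),\ldots,\sigma_e(u)\}.
\end{equation}
Since $g$ is finite, they extend holomorphically across $\kappa^{-1}D$ by Riemann's
theorem.

\begin{lma}\label{trace}
Let $g$ and $H$ be as above. Assume that $f\colon Z\to Y$ is a holomorphic mapping
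into a manifold with a normal crossings divisor $E$, and that $f^{-1}E\subset g^{-1}H$.
If $\omega\in\B(Y,E)$, then the trace $g_*f^*\omega$ is in $\B(M,H)$.
\end{lma}

\begin{proof}
For $\psi$ as above, $\kappa^*\psi^*g_*f^*\omega=\sum_i(f\circ\sigma_i)^*\omega$ by
\eqref{jung}. Since $(f\circ\sigma_i)^{-1}E\subset\kappa^{-1}D$, this form is of Barlet
type, and Lemma~\ref{kummer} applies.
\end{proof}

\subsection{Nodes}
We write the model functions as $s^c\bar s^{c'}\ell(s)^k$, where $c'\in\Q$,
$c-c'\in\Z$, and either $c'>0$ or $c'=k=0$. Expansions like the following one are
classical, cf.\ \cite{Ba,BaMa,Me}. We give a proof since we need to know precisely
which terms occur.

\begin{lma}\label{node}
Let
\begin{equation}\label{Adef}
A=g(u,v,y)\,u^a\bar u^{a'}\ell(u)^k\,v^b\bar v^{b'}\ell(v)^l
\end{equation}
be a test function times two model functions, where $y$ is a parameter and $a'>0$.
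Then, near $s=0$,
\[
I(A)(s,y)=\int_u A(u,s/u,y)\,\frac{du\w d\bar u}{|u|^2}
\]
is a finite sum of model functions of $s$ times smooth functions of $(s,y)$. If
also $b'>0$, then only model functions of the second kind are needed.
\end{lma}

\begin{proof}
For $s\neq0$ the integration takes place over a compact annulus of measure
$O(\log(1/|s|))$, and $F=I(A)$ is smooth. Let $T_s$ be one of the operators
$s\,\partial/\partial s$, $\bar s\,\partial/\partial\bar s$, or their sum. Since $I$ is
symmetric in $u$ and $v$,
\begin{equation}\label{euler}
T_sI(A)=I(T_vA)=I(T_uA).
\end{equation}
In the three cases let $(a_T,b_T)$ be $(a,b)$, $(a',b')$, and $(a+a',b+b')$, and let
$\mm_u$ be the ideal of smooth functions $(u)$, $(\bar u)$, and $(u,\bar u)$,
respectively. Define $\mm_v$ in the same way. Let $\mathcal A_{i,j}$ be the span of the
functions \eqref{Adef} with $g\in\mm_u^i\mm_v^j$, where lower powers of the logarithms are
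also allowed. Since $T_u-i$ maps $\mm_u^i$ into $\mm_u^{i+1}$, the operator
$(T_u-a_T-i)^{k+1}$ maps $\mathcal A_{i,j}$ into $\mathcal A_{i+1,j}$, and similarly for $v$. Put
\[
p_{T,L}(\lambda)=\prod_{i=0}^{L-1}(\lambda-a_T-i)^{k+1}(\lambda-b_T-i)^{l+1}.
\]
By \eqref{euler}, $p_{T,L}(T_s)F\in I(\mathcal A_{L,L})$, and hence
\begin{equation}\label{small}
p_{T,L}(T_s)F=O(|s|^{L-C})
\end{equation}
with $C$ independent of $L$. The estimate persists if we apply
$s\,\partial/\partial s$, $\bar s\,\partial/\partial\bar s$ and derivatives in $y$ any number of
times.

For the third operator, which is $|s|\,\partial/\partial|s|$, \eqref{small} is an
ordinary differential equation of Euler type. Solving it one factor at a time, and
letting $L\to\infty$, we get an expansion
\[
F\sim\sum_\lambda|s|^\lambda\sum_{j\le k+l+1}F_{\lambda,j}(\arg s,y)\,\ell(s)^j,
\qquad\lambda\in\{a+a',b+b'\}+\N,
\]
that has smooth coefficients and may be differentiated termwise. Each Fourier
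component in $\arg s$ of the term with exponent $\lambda$ has the form
$s^c\bar s^{c'}Q(\ell(s),y)$, where $c+c'=\lambda$, $c-c'\in\Z$, and $Q$ is a polynomial in
$\ell$. By \eqref{small} it is annihilated by each $p_{T,L}(T_s)$ when $L$ is large. The
first two operators act on $Q$ as $c+\partial/\partial\ell$ and $c'+\partial/\partial\ell$. If
$Q\neq0$, it follows that $c\in\{a,b\}+\N$, that $c'\in\{a',b'\}+\N$, and that $\deg Q$ is
smaller than the multiplicity of $c'$ as a root of the corresponding polynomial
$p_{T,L}$. If $c'=0$, then $b'=l=0$. In that case the root is simple, since $a'>0$,
and so $\deg Q=0$.

The expansion is thus a finite sum of model functions times formal power series in
$s,\bar s$ with coefficients that are smooth in $y$, and model functions of the
first kind only occur if $b'=0$. By Borel's lemma these series are Taylor series of
smooth functions. The remainder is smooth and flat at $s=0$, so it is $|s|^2$ times a
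smooth function.
\end{proof}

In the rest of this section $D_0=\{x_1\cdots x_n=0\}\subset\C^n$ and $x'=(x_2,\ldots,x_n)$.

\begin{lma}\label{twomaps}
Let $D$ be the union of the coordinate hyperplanes in $\C^{n+1}$, and let
$q\colon\C^{n+1}\to\C^n$ be either $(x,u)\mapsto x$ or $(u,v,x')\mapsto(uv,x')$. If
$\omega\in\B(\C^{n+1},D)$ has compact support and is integrable along almost every
fiber, then $q_*\omega\in\B(\C^n,D_0)$.
\end{lma}

\begin{proof}
The form $\omega$ is a finite sum of terms \eqref{term} in which $\alpha$ is a test form.
The factors $\theta_j(x_j)$ can be moved outside the integral.

In the first case $q_*\omega=\lim q_*(\chi_\epsilon(u)\omega)$ almost everywhere. The limit
of $q_*(\alpha\w\chi_\epsilon(u)\theta(u))$ is obtained by applying the current $[\theta]$ to
$\alpha$ with $x$ as a parameter, and so it is smooth.

In the second case each term is integrable along the fibers over the complement of
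$D_0$. After expanding $\alpha$ we are left with terms
\[
A\,\eta\w(d\bar u/\bar u)^{\varepsilon}\w(d\bar v/\bar v)^{\delta},\qquad\varepsilon,\delta\in\{0,1\},
\]
where $\eta$ is a product of some of the forms $du/u$, $dv/v$, $dx_j$, $d\bar x_j$, $j\ge2$, and $A$
has the form \eqref{Adef} with $y=x'$. Here $a'>0$ if $\varepsilon=1$, and $b'>0$ if $\delta=1$.
Put $s=uv$ and substitute $dv/v=ds/s-du/u$ and its conjugate. The fiber integral
vanishes if $\varepsilon=\delta=0$. Otherwise it is a constant times $I(A)$ times a product of
some of the forms $ds/s$, $d\bar s/\bar s$, $dx_j$, $d\bar x_j$, and $d\bar s/\bar s$ only occurs if
$\varepsilon=\delta=1$. We conclude by Lemma~\ref{node}, with $u$ and $v$ interchanged if necessary.
\end{proof}

\subsection{Lines with marked points}

\begin{lma}\label{split}
Let $a_1,\ldots,a_e$ be holomorphic functions in a polydisc $P\subset\C^n$ centered at $0$, such
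that each $a_i-a_j$, $i\ne j$, is a monomial times a unit. Let
\[
H=\Big\{x_1\cdots x_n\prod_i(w-a_i(x))=0\Big\}\subset P\times\C
\]
and $q(x,w)=x$. If $\omega\in\B(P\times\C,H)$ has compact support and is integrable along
almost every fiber, then $q_*\omega$ is of Barlet type near $0$ with respect to $D_0$.
\end{lma}

\begin{proof}
We use induction on $\nu=\sum_{i<j}\ord_0(a_i-a_j)$. By a partition of unity we may
assume that $\omega$ has support close to a point $(0,w_0)$. We can then discard all
$a_i$ with $a_i(0)\ne w_0$, which does not increase $\nu$. If at most one function
remains, as is the case when $\nu=0$, we apply the first case of Lemma~\ref{twomaps}
with $u=w-a_1(x)$ or $u=w$.

Otherwise we replace $w$ by $w-a_1(x)$. Then $a_1=0$, and $a_i=x^{\gamma_i}\cdot(\text{unit})$
with $\gamma_i\ne0$ for $i\ge2$. These monomials are totally ordered by divisibility,
cf.\ \cite[Lemma~4.7]{BM}. Indeed, let $a_i-a_j=x^\gamma\cdot(\text{unit})$. If neither of
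$x^{\gamma_i}$ and $x^{\gamma_j}$ divided the other, both would occur in the Taylor series of
$a_i-a_j$ and be divisible by $x^\gamma$. This is impossible, since $x^\gamma$ is divisible by one of
them. Thus some variable, say $x_1$, divides all the $a_i$.

Let $\rho$ be a cutoff function on $\C$ with small support that is $1$ near $0$, and write
\[
\omega=\rho(x_1/w)\,\omega+\big(1-\rho(x_1/w)\big)\omega.
\]
In the coordinates $u=w$, $v=x_1/w$, $x'$, the first term has compact support and
$q=(uv,x')$. Since $w-a_i=u(1-va_i/x_1)$ and $v$ is small, the preimage of $H$ is
$\{uvx_2\cdots x_n=0\}$ near this support. Hence the second case of Lemma~\ref{twomaps}
applies. The second term has compact support in the coordinates $x$, $w'=w/x_1$. There
it satisfies the hypothesis of the lemma with $a_i/x_1$ instead of $a_i$, and $\nu$ has
decreased.
\end{proof}

\section{Direct images of resolvable forms}\label{imagesec}

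\subsection{Basic properties}
Let $f\colon X'\to X$ be dominant and let $\pi\colon Y\to X$ be a local modification.
The \emph{strict transform} of $X'$ is the closure $Z\subset X'\times Y$ of
\[
\{(x',y);\ f(x')=\pi(y),\ y\notin\sing(\pi)\}.
\]
Treating the factors of $\pi$ one at a time we see that $Z\to X'$ is composed of
modifications and open inclusions. A desingularization $Y'$ of $Z$ is thus a local
modification of $X'$. The mapping $Y'\to Y$ is dominant and $Y'\to X'\times Y$ is proper.

\begin{lma}\label{formal}
(i) The pullback of a resolvable form under a dominant mapping is resolvable.

\smallskip\noindent
(ii) If $(\pi_j,K_j)$ covers $\{x\}$ and each $\pi_j^*\omega$ is resolvable at all points of
$K_j$, then $\omega$ is resolvable at $x$.

\smallskip\noindent
(iii) Finitely many resolvable forms have a common resolution over each compact set.
In particular, the resolvable forms constitute an algebra.

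\smallskip\noindent
(iv) In $\C^n$, contraction with $\partial/\partial z_i$ and pointwise differentiation with
respect to $z_i$ preserve resolvability.
\end{lma}

\begin{proof}
Let $f\colon X'\to X$ be dominant, take a resolution over $\{f(x')\}$, and let $L$ be a
compact neighborhood of $x'$ with $f(L)\subset\bigcup\pi_j(K_j)$. Let $X_j'$ be the
desingularized strict transforms and $K_j'\subset X_j'$ the preimages of $L\times K_j$. The
union of the images of the $K_j'$ in $X'$ is compact and contains almost every point of
$L$, so it contains the interior of $L$. This proves (i).

Part (ii) follows by composing the families. To get (iii), take a resolution of the
first form, use (i) to resolve the pullback of the second form over each $K_j$, and so on.
For (iv), notice that $\partial/\partial z_i$ lifts to a meromorphic vector field on $X_j$
with poles on $D_j$, and that differentiation with respect to $z_i$ is the anticommutator
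of the contraction and $\partial$.
\end{proof}

\begin{lma}\label{decomp}
A resolvable form $\omega$ with compact support is a finite sum of forms
$\pm\pi_*(\rho\,\pi^*\omega)$, where $\pi\colon Y\to X$ is a local modification, $\rho$ is a test
function on $Y$, and $\pi^*\omega\in\B(Y,D)$ for a normal crossings divisor $D\supset\sing(\pi)$.
\end{lma}

\begin{proof}
Take a resolution over $\supp\omega$ and cutoff functions $\rho_j$ on $X_j$ that are $1$ on
$K_j$. Let $f_j=(\pi_j)_*\rho_j$. Then $\prod_j(1-f_j)\,\omega=0$ almost everywhere, so that
\[
\omega=\sum_{J\ne\emptyset}(-1)^{|J|-1}\Big(\prod_{j\in J}f_j\Big)\omega.
\]
By iterated strict transforms we get for each $J$ a local modification $\pi\colon Y\to X$
that factors over all $X_j$, $j\in J$, such that $Y\to\prod_{j\in J}X_j$ is proper and
$\pi(Y)=\bigcap_{j\in J}\pi_j(X_j)$ up to a set of measure zero. The product $\rho$ of the
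pullbacks of the $\rho_j$ is a test function, and $\pi_*\rho=\prod_{j\in J}f_j$. A further
modification of $Y$ provides $D$.
\end{proof}

\subsection{The direct image theorem}

\begin{prop}\label{disc}
Let $M$ be a connected manifold, $\Delta\subset\C$ a disc centered at $0$, and $h\not\equiv0$ a
holomorphic function on $M\times\Delta$. If $\omega\in\B(M\times\Delta,Z(h))$ has compact support and
is integrable along almost every fiber of the projection $q\colon M\times\Delta\to M$, then
$q_*\omega$ is resolvable.
\end{prop}

\begin{proof}
By Lemma~\ref{formal}~(ii) we may at any stage replace $M$ by a modification, and then
work near an arbitrary point $x=0$, after multiplying by a cutoff function in $x$.

Write $h=\sum h_k(x)w^k$. The $h_k$ generate a nonzero coherent ideal sheaf, and after a
modification we may assume that it is generated by a monomial $h^0(x)$. Then
$h=h^0h'$, where $h'$ is holomorphic and $h'(0,\cdot)\not\equiv0$. By a partition of unity and
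the Weierstrass preparation theorem we may assume that $Z(h')=Z(Q)$ near $\supp\omega$,
where $Q(x,w)$ is a monic polynomial in $w$ whose discriminant $\delta(x)$ is not identically
zero ($Q=\delta=1$ is allowed). Thus $\omega\in\B(M\times\C,Z(h^0Q))$.

After another modification, $h^0\delta$ is a monomial times a unit. Let
$\kappa(u)=(u_1^N,\ldots,u_n^N)$. By \eqref{jung}, applied to $Z(Q)\to M$, we have
$Q(\kappa(u),w)=\prod(w-a_i(u))$ with holomorphic $a_i$, for a suitable $N$. The differences
$a_i-a_j$ divide $\kappa^*\delta$, so they are monomials times units. By Lemma~\ref{split},
$\kappa^*q_*\omega$ is of Barlet type near $0$, and by Lemma~\ref{kummer} so is $q_*\omega$.
\end{proof}

We will use the local flattening theorem of Hironaka, Lejeune-Jalabert and Teissier,
\cite{HLT}, see also \cite{Hi}, in the following form.

\smallskip\noindent
\emph{Let $\ff\colon Y\to X$ be a holomorphic mapping of manifolds and let $y\in Y$. There are
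finitely many finite compositions $\pi_j\colon X_j\to X$ of local blow-ups with nowhere dense
centers, and compact sets $K_j\subset X_j$, such that $\bigcup\pi_j(K_j)$ is a neighborhood of
$\ff(y)$ and each strict transform $Z_j\to X_j$ of $\ff$ is flat at all points of $Z_j$ that lie over $y$.}

\smallskip\noindent
If $\ff$ is dominant, the fibers of $Z_j\to X_j$ thus have dimension at most $\dim Y-\dim X$
at these points. This bound persists if we desingularize $X_j$, since the new strict
transform is contained in the pullback of the old one.

\begin{thm}\label{image}
Let $\ff\colon Y\to X$ be a dominant mapping of manifolds. If $\omega$ is a resolvable form on
$Y$ with compact support and integrable coefficients, then $\ff_*\omega$ is resolvable.
\end{thm}

\begin{proof}
Let $d=\dim Y-\dim X$. By a partition of unity we may assume that $Y$ is a coordinate ball.
We can choose $d$ of the coordinates that together with $\ff$ give a dominant mapping
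$Y\to X\times\C^d$. Then $\ff$ is this mapping followed by $d$ projections with one-dimensional
fibers, and all intermediate direct images have compact support and integrable
coefficients. It is therefore enough to consider $d\le1$. If $d=0$ we replace $Y$ by
$Y\times\C$ and $\omega$ by its product with a test form on $\C$ with integral $1$. We may thus
assume that $d=1$.

From now on we only use that $\omega$ has compact support and is integrable along almost
every fiber. The forms $\rho\,\pi^*\omega$ in Lemma~\ref{decomp} inherit these properties, so we
may assume that $\omega\in\B(Y,D)$, where $D$ has normal crossings.

Take $y\in Y$, and let $(\pi_j,K_j)$ and $Z_j\subset Y\times X_j$ be given by the flattening theorem,
with $X_j$ smooth. The points of $Z_j\cap(Y\times K_j)$ at which the fiber of $Z_j\to X_j$ has
dimension $>1$ form a closed set. Its projection to $Y$ is closed and does not contain $y$.
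After another partition of unity we may therefore assume that $(\pi_j,K_j)$ covers
$\ff(\supp\omega)$ and that the fiber dimension is $\le1$ at all points of
$Z_j\cap(\supp\omega\times K_j)$.

Fix $j$ and $x\in K_j$. By Lemma~\ref{formal}~(ii) it suffices to show that $\pi_j^*\ff_*\omega$ is
resolvable at $x$. Outside $\sing(\pi_j)$ this form is the integral of $\omega$ along the fibers
of $Z_j\to X_j$. Let $z$ be a point in the compact set $Z_j\cap(\supp\omega\times\{x\})$. There is a
holomorphic function $w$ near $z$ whose restriction to the fiber has an isolated zero at $z$.
Together with the projection to $X_j$ it defines a finite mapping
\[
g\colon Z\to M\times\Delta,
\]
where $Z$ is a neighborhood of $z$ in $Z_j$ and $M$ is a ball around $x$. Since $Z$ has pure
dimension $\dim M+1$, $g$ is a branched covering. The preimage of $D$ in $Z$ is nowhere dense. After
shrinking the neighborhoods, its image under $g$ and the branch locus are thus contained in a
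hypersurface $Z(h)$.

By a partition of unity on $Y\times X_j$, near $x$ the form $\pi_j^*\ff_*\omega$ is a finite sum of
forms $q_*g_*(\rho\omega|_Z)$. Here $g$ is as above, $q$ is the projection to $M$, and $\rho$ is a
test function on $Y\times X_j$ with $Z_j\cap\supp\rho\subset Z$. The form $g_*(\rho\omega|_Z)$ has compact
support, it is integrable along almost every fiber of $q$, and it belongs to
$\B(M\times\Delta,Z(h))$ by Lemma~\ref{trace}. The theorem now follows from Proposition~\ref{disc}.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{normal}}\label{proofsec}

We first express \pmm currents by absolutely convergent integrals. We write
$\partial^\beta=\partial^{|\beta|}/\partial z^\beta$.

\begin{lma}\label{reduce}
A \pmm current $\mu$ of bidegree $(n,*)$ with compact support in $\C^n$ is a finite sum of
currents $\partial^\beta\psi_*\omega$, where $\psi\colon S\to\C^n$ is a holomorphic mapping from a connected
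manifold, and $\omega$ is a form of Barlet type with compact support and integrable coefficients.
\end{lma}

\begin{proof}
We may assume that $\mu=\ff_*\tau$ with $\tau$ as in \eqref{elem}. Since $\mu$ acts on
$(0,*)$-forms $\xi$, we may also assume that $\alpha=dt_1\w\cdots\w dt_N\w\alpha'$. Let
$S=\{t_{k+1}=\cdots=t_l=0\}$, let $dt_S$ be the product of the differentials of the remaining
coordinates, and let $\psi=\ff|_S$. Up to constants, $[1/s^m]$ and $\dbar[1/s^m]\w ds$ are the holomorphic
derivatives of order $m-1$ of $1/s$ and of the point mass at $0$. Hence
\[
\mu.\xi=c\int_S\frac{dt_S}{t_1\cdots t_k}\w
\frac{\partial^{|\gamma|}}{\partial t^\gamma}\big(\alpha'\w\ff^*\xi\big)
\]
for some $c$ and $\gamma$, where the derivatives act on the coefficients. The forms $d\bar\ff_j$ have
antiholomorphic coefficients, so
\[
\frac{\partial}{\partial t_i}\ff^*\xi=\sum_j\frac{\partial\ff_j}{\partial t_i}\,\ff^*\frac{\partial\xi}{\partial z_j}.
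\]
Thus $\mu.\xi=\sum_\beta\int_S\omega_\beta\w\psi^*\partial^\beta\xi$, where each $\omega_\beta$ is a test form divided by
$t_1\cdots t_k$. Only finitely many components of $S$ meet the supports of these forms.
\end{proof}

For $k>n$ there is a constant $c_k$ such that $E_k=c_k|z|^{2k-2n}\log|z|^2$ is a fundamental
solution of the $k$th power of the Laplacian in $\C^n$. We identify $(n,n)$-currents with distributions.

\begin{lma}\label{potential}
Let $\nu$ be a coefficient of a \pmm current with compact support in $\C^n$. If $k$ is
large, then $E_k*\nu$ is a resolvable function of class $C^1$.
\end{lma}

\begin{proof}
Multiplying the current by a suitable $dz_I\w d\bar z_J$ we see that $\nu$ is a \pmm
$(n,n)$-current. By Lemma~\ref{reduce}, $E_k*\nu$ is a finite sum of functions
\[
z\mapsto\int_{y\in S}(\partial^\beta E_k)\big(z-\psi(y)\big)\,\omega(y),
\]
if $k$ is so large that all the $\partial^\beta E_k$ are of class $C^1$. The function $E_k$ is of Barlet
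type on the blow-up of the origin, and $(y,z)\mapsto z-\psi(y)$ is a submersion. By
Lemma~\ref{formal} the integrand is therefore resolvable on $S\times\C^n$. We multiply it by a
cutoff function in $z$ and apply Theorem~\ref{image}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $\mu$ is the direct image of a \pmm current on a smooth modification, we may assume that
$X$ is smooth. The statement is local, so we may further assume that $\mu$ has compact support
in $\C^n$. A current $\mu$ of bidegree $(p,*)$ is a sum of contractions of the currents
$dz_I\w\mu$, $|I|=n-p$. Thus $\mu$ is a finite sum of currents that are obtained from currents $\psi_*\omega$ as
in Lemma~\ref{reduce} by contractions and holomorphic derivatives.

If $\psi$ is not dominant, then $\psi_*\omega$ has support on a compact set of measure zero. If $\psi$ is
dominant, then $\psi_*\omega$ is an integrable form that is resolvable by Theorem~\ref{image}. In
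particular it is smooth outside a compact set of measure zero. By Lemma~\ref{formal} it follows
that $\mu^\circ$ is defined almost everywhere and is resolvable.

Take a common resolution over $K$ of $\mu^\circ$ and of the functions $E_k*\nu$ in Lemma~\ref{potential},
where $\nu$ runs over the coefficients of $\mu$. These functions are smooth in $\pi_j(X_j\setminus D_j)$.
Hence $\mu$ is smooth there, and $\pi_j^*\mu=\pi_j^*\mu^\circ\in\B(X_j,D_j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{normal}]
All currents \eqref{nf} are \pmm by Lemma~\ref{onevar}. Consider
$\tau=\alpha\w[\theta_1](t_1)\w\cdots\w[\theta_n](t_n)$ and $D=\{t_1\cdots t_n=0\}$. Then $\tau$ is smooth outside $D$,
and $\1_D\tau=0$ by Lemma~\ref{onevar} and \eqref{rules}. If $V$ has positive codimension, then
$\1_V\tau$ has support on $D$, so that $\1_V\tau=\1_V\1_D\tau=0$. Thus $\tau\in\W(\U)$, and by \eqref{rules},
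$\pi_*\tau\in\W(X)$ for each local modification $\pi\colon\U\to X$. Clearly $(\pi_*\tau)^\circ=\pi_*(\tau^\circ)$ almost everywhere.

The mapping in (i) is well-defined by Theorem~\ref{main} and injective by
\cite[Corollary~3.15]{AW}. By Lemma~\ref{decomp} and \eqref{term}, a resolvable form with
compact support is a finite sum of forms $\pi_*(\tau^\circ)$ with $\tau$ as above. The supports of the currents
$\pi_*\tau$ can be kept in any given neighborhood of its support. By a partition of unity the mapping is
thus surjective. This proves (i), and it also shows that $\W(X)$ consists precisely of the locally finite
sums of terms \eqref{nf} without residue factors.

It remains to represent an arbitrary \pmm current $\mu$. As before we may assume that it has compact
support in a ball in $\C^n$. Let $\rho$ be a cutoff function in the ball that is $1$ near $\supp\mu$. By
\eqref{koppel},
\[
\mu=\dbar(\rho\K\mu)+\big(\rho\K\dbar\mu-\dbar\rho\w\K\mu\big)=\dbar\mu_1+\mu_2,
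\]
where $\mu_1$ and $\mu_2$ are in $\W$ and have compact support. Finally, by Lemma~\ref{onevar},
$\dbar\pi_*\tau=\pi_*\dbar\tau$ is a sum of terms \eqref{nf} with at most one residue factor.
\end{proof}

\section{Sobolev regularity}\label{sobsec}

For $s\in\R$ and $1<p<\infty$ let $H^{s,p}$ be the Sobolev (Bessel potential) space. A current with
compact support on a manifold is in $H^{s,p}$ if its coefficients in local coordinates are locally in $H^{s,p}$.

\begin{thm}\label{sobolev}
Let $\mu$ be a \pmm current with compact support on a manifold, and assume that $\mu$ is not smooth. Then
there are finitely many pairs $(a_i,b_i)$ of rational numbers such that, for all $s\in\R$ and $1<p<\infty$,
\[
\mu\in H^{s,p}\quad\Longleftrightarrow\quad s<\min_i\,(a_i+b_i/p).
\]
In particular, if $\mu\in H^{s,p}$, then $\mu\in H^{s+\epsilon,p+\epsilon}$ for some $\epsilon>0$.
\end{thm}

For the proof we need the orders of a function of Barlet type along the divisor.

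\begin{lma}\label{orders}
Let $g\in\B(\C^N,\{t_1\cdots t_N=0\})$ be a function with compact support. There are
$\lambda_1,\ldots,\lambda_N\in\Q\cup\{\infty\}$ with the following properties.

\smallskip\noindent
(i) If $\nu_i<\lambda_i$ for all $i$, then $|g|\le C|t_1|^{\nu_1}\cdots|t_N|^{\nu_N}$.

\smallskip\noindent
(ii) If $\lambda_i<\infty$, then there is $c>0$ such that $|g|\ge c|t_i|^{\lambda_i}$ when $0<|t_i|<c$ and
$(\arg t_i,(t_j)_{j\ne i})$ belongs to a certain nonempty open set.
\end{lma}

\begin{proof}
Let $t_j=x_j^qe^{\sqrt{-1}y_j}$, $x_j>0$. For a suitable integer $q\ge1$ and a multi-index $m$, \eqref{term} gives a finite sum
\[
g=x^{-m}\sum_kg_k(x,y)(\log x_1)^{k_1}\cdots(\log x_N)^{k_N},
\]
where the $g_k$ are smooth up to the boundary of $\{x_1,\ldots,x_N\ge0\}$. Taylor's formula in $x_i$ yields an expansion
$g\sim\sum_{l\ge0}x_i^{l-m_i}P_{i,l}$. Here $P_{i,l}$ is a polynomial in $\log x_i$, determined by $g$, whose coefficients are
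smooth functions of $y$ and of $x_j>0$, $j\ne i$. Let $l_i\le\infty$ be the first $l$ such that $P_{i,l}\not\equiv0$, and put
$\lambda_i=(l_i-m_i)/q$. Then (ii) holds near a point where the leading coefficient of $P_{i,l_i}$ is nonzero.

Take integers $0\le l_i'\le l_i$. If we subtract from each $g_k$ its Taylor polynomial in $x_1$ of degree $<l_1'$, then $g$ is
unchanged and all $g_k$ become divisible by $x_1^{l_1'}$. The same operation in $x_2$ preserves this divisibility,
and so on. In the end all $g_k$ are divisible by $x^{l'}$, and (i) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sobolev}]
By a partition of unity it is enough to consider one nonsmooth coefficient $\nu$ of a \pmm current with
compact support in $\C^n$. Let $F=\rho\,(E_k*\nu)$, where $k$ is as in Lemma~\ref{potential} and $\rho=1$ near
$\supp\nu$. By elliptic regularity, $\nu\in H^{s,p}$ if and only if $F\in H^{s+2k,p}$. It thus suffices to prove the statement for
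$F$, which is a resolvable $C^1$ function with compact support. Since $F$ is not smooth, the Sobolev
embedding theorem gives an integer $L\ge2$ such that $F\notin H^{L-1,p}$ for all $p$. Let
\[
G(z,h)=\sum_{j=0}^L(-1)^{L-j}\binom LjF(z+jh)
\]
be the $L$th difference of $F$. For $0<s<L$ we have
\begin{gather}
\int_{|h|<1}\|G(\cdot,h)\|_{L^p}^p\,\frac{dV(h)}{|h|^{2n+sp}}<\infty
\quad\Longrightarrow\quad F\in H^{s',p}\ \text{ for all } s'<s,\label{bes1}\\
F\in H^{s,p}\quad\Longrightarrow\quad\|G(\cdot,h)\|_{L^p}=o(|h|^s),\quad h\to0.\label{bes2}
\end{gather}
This follows from the description of the Besov spaces by differences and the inclusions
$B^s_{p,p}\subset H^{s',p}$ and $H^{s,p}\subset B^s_{p,\max(p,2)}$, see \cite[2.3.2, 2.5.6 and 2.5.12]{Tr}.

By Lemma~\ref{formal}, $G$ is resolvable in $\C^{2n}$. Take a resolution over $\supp G\cap\{|h|\le1\}$. We may
assume that the pullback of the ideal $(h_1,\ldots,h_n)$ is locally principal with zeros in $D_j$. Cover
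the sets $K_j$ by finitely many charts in which $D_j\subset\{t_1\cdots t_{2n}=0\}$, and take a subordinate partition of
unity. In each chart we get a function $g=\rho\,\pi_j^*G$ as in Lemma~\ref{orders}, and multi-indices
$A,B\in\N^{2n}$ such that, on $\supp\rho$, the modulus of the complex Jacobian of $\pi_j$ is comparable to $|t^A|$ and
$|\pi_j^*h|$ is comparable to $|t^B|$. Since $g$ is bounded, all $\lambda_i\ge0$. Define
\begin{equation}\label{sigma}
\sigma(p)=\min\Big(\frac{\lambda_i}{B_i}+\frac1p\Big(\frac{2A_i+2}{B_i}-2n\Big)\Big),
\end{equation}
where the minimum is taken over all charts and all $i$ with $B_i>0$ and $\lambda_i<\infty$. If there are no
such $i$, we put $\sigma(p)=\infty$.

Assume that the minimum is attained for the index $i$ in some chart. Integrating over the part of the set in
Lemma~\ref{orders}~(ii) where $|t_i|<c\delta^{1/B_i}$, with $c$ small, we get for small $\delta$
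\begin{equation}\label{lower}
\int_{|h|<\delta}\|G(\cdot,h)\|^p_{L^p}\,dV(h)\ \ge\ c'\int_0^{c\delta^{1/B_i}}x^{p\lambda_i+2A_i+1}\,dx
\ =\ c''\delta^{2n+p\sigma(p)},
\end{equation}
where $c''>0$. Since $\|G(\cdot,h)\|_{L^p}=O(|h|)$, it follows that $\sigma(p)\ge1$.

If $0<s<\min(\sigma(p),L)$, then $p\lambda_i+2A_i-(2n+sp)B_i>-2$ for all charts and all $i$. By
Lemma~\ref{orders}~(i) the integral in \eqref{bes1} is then finite. Thus $F\in H^{s,p}$ for all
$s<\min(\sigma(p),L)$, and by the choice of $L$ we must have $\sigma(p)\le L-1$. Finally, \eqref{bes2} and
\eqref{lower} show that $F\notin H^{\sigma(p),p}$. Hence $F\in H^{s,p}$ if and only if $s<\sigma(p)$, and \eqref{sigma} has the
required form.
\end{proof}

\section{Stalkwise injectivity with prescribed support}\label{injsec}

This section is independent of Sections~\ref{singsec}--\ref{sobsec}. For a closed set $S\subset X$, let $\PM_X^S$ be the sheaf
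of \pmm currents with support in $S$.

\begin{thm}\label{inj}
If $X$ is a manifold and $S\subset X$ is any closed set, then $\PM_X^S$ is a stalkwise injective $\Ok_X$-module.
\end{thm}

The case $S=X$ is \cite[Theorem~5.1]{AW}. Suppose that
$\Ok(E_2)\stackrel{f_2}{\to}\Ok(E_1)\stackrel{f_1}{\to}\Ok(E_0)$ is an exact sequence of locally free sheaves and that $\mu$ is an
$E_1^*$-valued \pmm current with $f_2^*\mu=0$. The theorem and a partition of unity give a \pmm solution to
$f_1^*u=\mu$ such that $\supp u=\supp\mu$. Malgrange's division theorem for general currents, \cite{Ma}, has no such refinement.

\begin{ex}
Let $p_k=(e^{-k},1/k)\in\C^2$ and $\mu=\sum k^{-2}\delta_{p_k}$. If $z_1u=\mu$ and $\supp u\subset\supp\mu$ near $0$, then
$u=k^{-2}e^k\delta_{p_k}$ in the ball with center $p_k$ and radius $k^{-3}$ for large $k$. Applying $u$ to bump functions
in these balls we see that it cannot have finite order near $0$.
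\end{ex}

Let $\Ok$ be the local ring at $0\in\C^n$. The next lemma is a variant of Kashiwara's lemma for $\mathcal D$-modules;
the idea to use it for injectivity is due to Lyubeznik, \cite{Ly}.

\begin{lma}\label{dmod}
Let $\pp\subset\Ok$ be a prime ideal. Let $\M$ be an $\Ok$-module on which the $\partial/\partial z_i$ act subject to the
Leibniz rule, and assume that each element of $\M$ is annihilated by a power of $\pp$. Then $\Nk=\M_\pp$ is an
injective module over $R=\Ok_\pp$.
\end{lma}

\begin{proof}
The ring $R$ is regular, of dimension $c$, say. Choose $w_1,\ldots,w_c\in\pp$ whose differentials are linearly independent
at generic points of the zero set of $\pp$. By Cramer's rule there are vector fields $\xi_j$ with coefficients in $R$
such that $\xi_jw_i=\delta_{ij}$. It follows that the $w_i$ are linearly independent in $\pp R/\pp^2R$, so they form a regular
system of parameters. The $\xi_j$ act on $\Nk$, and $[\xi_j,w_i]=\delta_{ij}$.

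Let $\Nk_j\subset\Nk$ be the common kernel of $w_1,\ldots,w_{j-1}$. It is preserved by $w_j$ and $\xi_j$. For $\nu\in\Nk_j$ the finite sum
\[
u=-\sum_{l\ge0}\frac{\xi_j^{l+1}(w_j^l\nu)}{(l+1)!}
\]
satisfies $w_ju=\nu$, so $w_j$ is surjective on $\Nk_j$. Hence the Koszul cohomology of $\Nk$ with respect to $w$ vanishes in
positive degrees. In particular $\Ext^1_R(R/\pp R,\Nk)=0$. Let $\mathcal I$ be the injective hull of $\Nk$. It has the same socle as
$\Nk$, and so $\mathcal I/\Nk$ has zero socle. Since each element of $\mathcal I$ is annihilated by a power of $\pp$, we get $\mathcal I=\Nk$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{inj}]
We work at $0\in\C^n$. For a germ $Z$ of an analytic set, let $\M^Z$ be the module of germs of \pmm currents with
support in $S\cap Z$. By \eqref{limits}, the $\Ok$-linear operations $\1_V$ and $[1/h]$ do not increase supports. Thus they act on
$\M^Z$, and so do the $\partial/\partial z_i$. Let $\Ok^{r_2}\stackrel{f_2}{\to}\Ok^{r_1}\stackrel{f_1}{\to}\Ok^{r_0}$ be exact. We claim that
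for each $\mu\in(\M^Z)^{r_1}$ with $f_2^*\mu=0$ there is $u\in(\M^Z)^{r_0}$ such that $f_1^*u=\mu$. For $Z=\C^n$ this gives the
theorem, by Baer's criterion.

We use Noetherian induction on $Z$; the empty germ is trivial. If $Z=Z_1\cup Z_2$ with smaller germs $Z_i$, we apply the
induction hypothesis to $\1_{Z_1}\mu$ and $\mu-\1_{Z_1}\mu$, which have support on $Z_1$ and $Z_2$, respectively. Now let $Z$ be
irreducible with ideal $\pp$. Since germs of currents have finite order, each element of $\M^Z$ is annihilated by a
power of $\pp$. By Lemma~\ref{dmod} the equation is solvable in $(\M^Z)_\pp$. Thus there are $h\in\Ok\setminus\pp$ and
$v\in(\M^Z)^{r_0}$ such that $f_1^*v=h\mu$. Then
\[
\mu-f_1^*\big([1/h]v\big)=\1_{Z(h)}\mu.
\]
The right hand side is annihilated by $f_2^*$ and has support in $S\cap Z\cap Z(h)$. Since the germ $Z\cap Z(h)$ is smaller than $Z$,
the claim follows from the induction hypothesis.
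\end{proof}

\end{document}
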